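\documentclass[aps,prc,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\ab}{\bar{\alpha}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\def\pmb#1{{\mbox{\boldmath$#1$}}}

\begin{document}
\title{Exact exclusive final states in the Dipole Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Event generators with saturation rely on prescriptions to decide which gluons become real. We show that no prescription is needed for a dilute projectile on a target of any density, at leading logarithm and large $N_c$. The weight of a final state with any number of gluons is a sum of squared amplitudes, each built as a binary tree from one vertex and one propagator. The trees can be generated exactly, with unit weight and at a cost linear in the number of gluons. Elastic, diffractive and non-diffractive events come from the same algorithm, with no reweighting of $p_T$ maxima and no dependence on the collision frame. The results are proved on an arbitrary finite transverse lattice.
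\end{abstract}

\maketitle

\section{Introduction}
Mueller's dipole cascade \cite{Mueller} describes the virtual gluons in a fast hadron. It was turned into the event generator DIPSY in \cite{Flensburg,FGL1}, by keeping the ancestors of the interacting dipoles, setting $p_T=1/r$ for a dipole of size $r$, and removing local maxima in $p_T$ with a suitable probability. As those papers stress, these are semiclassical choices, and the result is only approximately frame independent. Diffractive final states were later obtained with a separate method \cite{FGL2}, where a common treatment of the two kinds of events was left for the future.

Without saturation, exclusive BFKL ladders can be generated exactly \cite{ladder}. The recent generators with saturation either use a shower based on the GLR equation, which keeps only $2\to1$ gluon fusion \cite{GLR,Ke}, or build the event around a Colour Glass Condensate cross section for the leading partons \cite{CGCgen}. The complete leading logarithmic theory of gluon production by a dilute projectile is known in the form of a generating functional \cite{HWS,KL}, which at large $N_c$ involves only dipoles and quadrupoles \cite{JMK,KL,DMSX}. It has been made into a numerical scheme for inclusive two- and three-gluon spectra, but there each further gluon requires new and more non-local equations \cite{IT}. We know of no method that generates complete events from it.

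Here we give such a method. The new step is that at large $N_c$ the generating functional is a sum of squares of amplitudes with a tree structure. These depend on the two coordinates of a single dipole, however many gluons are produced, which makes it possible to sample them exactly. The result applies to processes like DIS and $pA$. It does not include pomeron loops, or the energy conservation modelled in DIPSY, and no numerical results are presented.

\section{The Cascade}
Reabsorption is an interference effect, so the cascade is needed at amplitude level. We use the following setup.
\begin{itemize}
\item \emph{The transverse plane} is a lattice of $M$ points $x,y,z,\dots$ with cell area $\epsilon^2$. A dipole is an ordered pair of points, abbreviated $a=xy$, and $x=y$ is allowed. A gluon mode $\alpha=(z,i)$ is a position and a polarisation. Below, $z$ is always the position belonging to $\alpha$.
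\item \emph{The rapidity} $\eta$ is $\ln p_+$, shifted to run from $0$ at the target to $Y$ at the projectile.
\item \emph{The emission amplitude} from a charge at $x\neq z$ is
\begin{equation}
K^\alpha_x=\epsilon\sqrt{\frac{\ab}{2\pi}}\,\frac{(x-z)_i}{(x-z)^2},
\qquad \ab=\frac{N_c\alpha_s}{\pi},
\end{equation}
and it is zero for $x=z$. We write $w=K_x^\alpha-K_y^\alpha$, so that $\sum_i w^2$ is Mueller's splitting probability. The proofs use only that $K$ is real. A gluon mass, or a coupling running with $|x-z|$, can therefore be included.
\item \emph{Colour} is kept exact until the limit $N_c\to\infty$ is taken at fixed $\ab$. The normalised trace is $\tau=\mathrm{tr}/N_c$.
\end{itemize}

Divide the rapidity range into slices of width $d\eta$, numbered from the target. The leading logarithmic emission into slice $j$ is given by the unitary coherent operator \cite{KL}
\begin{equation}
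\Omega_j=\exp\Big(i\sqrt{2/N_c}\sum_{p,\alpha,A}K^\alpha_{x_p}t_p^A\,dB^{\alpha A}\Big).
\label{eq:omega}
\end{equation}
Here $p$ runs over all partons faster than the slice, $t_p^A$ are their colour generators, and $dB^{\alpha A}=\sqrt{d\eta}\,(\hat a+\hat a^\dagger)^{\alpha A}$ is the gluon field in the slice.

The operators $dB$ commute, and in the vacuum they are independent Gaussian variables with variance $d\eta$. A state of soft gluons is thus a function of the Brownian motions $B$. The vacuum is the function $1$, the $n$-gluon states are the Wick polynomials of degree $n$, and the scalar product is the Gaussian average \cite{Janson}. For the matrices $dB^\alpha=\sqrt{2/N_c}\,t^AdB^{\alpha A}$ the Fierz identity gives
\begin{equation}
dB^\alpha\,O\,dB^\beta=\delta^{\alpha\beta}\,\tau(O)\,d\eta
\label{eq:ito}
\end{equation}
for any matrix $O$. We have here included a $U(1)$ gluon. It cancels identically in eq.~(\ref{eq:langevin}) below, so this is no approximation.

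\section{The Interaction}
The eikonal operator $\mathbb{S}_0$ rotates the colour of a parton at $x$ with the target Wilson line $U_x(0)$. The scattering matrix between physical states is $\Omega^\dagger\mathbb{S}_0\Omega$ with $\Omega=\Omega_1\Omega_2\cdots$. The factor $\Omega^\dagger$ describes both reabsorption and emission after the collision.

Let $\mathbb{S}_j=\Omega_j^\dagger\mathbb{S}_{j-1}\Omega_j$. On states where the slices $1,\dots,j$ are empty, $\mathbb{S}_j$ is again a rotation of each parton, with a matrix $U_x$ that now depends on the fields in these slices. To see this, assume it for $j-1$. First $\Omega_j$ multiplies each parton by $e^{i\Lambda_x}$, where $\Lambda_x=\sum_\alpha K_x^\alpha dB^\alpha$. Next $\mathbb{S}_{j-1}$ rotates the partons, and also the gluons in slice $j$. The latter rotation replaces $dB^\alpha$ by $U_z^\dagger dB^\alpha U_z$ and leaves the vacuum unchanged. Finally $\Omega_j^\dagger$ multiplies by $e^{-i\Lambda_x}$. Hence
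\begin{equation}
U_x\to e^{-i\Lambda_x}U_x\,e^{i\tilde\Lambda_x},\quad
\tilde\Lambda_x=\sum_\alpha K_x^\alpha\,U_z^\dagger dB^\alpha U_z .
\label{eq:langevin}
\end{equation}
This is the Langevin form of the JIMWLK equation \cite{Langevin}, and it was remarked in \cite{IT} that its noise can be seen as a gluon from the projectile. What we need is that the solution, as a function of the noise, is the complete outgoing state. The limit $d\eta\to0$ of eq.~(\ref{eq:langevin}) is what we mean by the leading logarithmic theory.

\subsection{The outgoing state of a dipole}
A colour singlet dipole leaves the collision in the state $D_{xy}=U_xU_y^\dagger$, with squared norm $\langle\tau(D_{xy}^\dagger D_{xy})\rangle=1$. Note that $D_{xx}=1$. To first order in $dB$, eq.~(\ref{eq:langevin}) changes $D_{xy}$ by
\begin{equation}
i\sum_\alpha\big(wD_{xz}dB^\alpha D_{zy}-K_xdB^\alpha D_{xy}+K_yD_{xy}dB^\alpha\big),
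\label{eq:first}
\end{equation}
where the index $\alpha$ on $K$ is suppressed. By eq.~(\ref{eq:ito}) the second order terms are $d\eta\sum_\alpha$ of
\begin{eqnarray}
\tilde\Lambda\tilde\Lambda:&&-\tfrac12w^2D_{xy},\nonumber\\
\Lambda\Lambda:&&-\tfrac12(K_x^2+K_y^2)D_{xy}+K_xK_y\hat S_{xy},\label{eq:second}\\
\Lambda\tilde\Lambda:&&wK_x\hat S_{xz}D_{zy}-wK_yD_{xz}\hat S_{zy},\nonumber
\end{eqnarray}
with $\hat S_a=\tau(D_a)$. For functions $\phi,\chi,S$ of a dipole we define
\begin{eqnarray}
V^\alpha[\phi,\chi]_{xy}&=&i\big(w\,\phi_{xz}\chi_{zy}-K_x\phi_{xx}\chi_{xy}\nonumber\\
&&\quad+K_y\phi_{xy}\chi_{yy}\big),\label{eq:V}\\
(H_S\phi)_{xy}&=&\sum_\alpha\big(wK_xS_{xz}\phi_{zy}-wK_y\phi_{xz}S_{zy}\nonumber\\
&&\quad-(w^2+K_xK_y)\phi_{xy}\big),\label{eq:H}\\
\mathcal{B}(S)_{xy}&=&\sum_\alpha w^2(S_{xz}S_{zy}-S_{xy}),
\end{eqnarray}
and write $V^\alpha[\phi,\chi]_a=V^\alpha_{abc}\phi_b\chi_c$, with repeated dipole indices summed. Eqs.~(\ref{eq:first}) and (\ref{eq:second}) then add up to
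\begin{eqnarray}
dD_a&=&\big[H_{\hat S}(D-\hat S)+\mathcal{B}(\hat S)\big]_a\,d\eta\nonumber\\
&&+\sum_\alpha V^\alpha_{abc}\,D_b\,dB^\alpha D_c .
\label{eq:sde}
\end{eqnarray}
This holds for every $N_c$. The kernel (\ref{eq:H}) agrees with the one-sided quadrupole evolution in eq.~(4.19) of \cite{KL}.

\subsection{The target}
The target is a probability distribution for $U_x(0)$. We make the two assumptions which are standard in the dipole limit \cite{KL}. The distribution is invariant under global colour rotations $U_x\to hU_xh^\dagger$. Further, as $N_c\to\infty$ the traces $\tau(D_a)$ and $\tau(D_a^\dagger D_b)$ at $\eta=0$ converge in mean square to numbers $S_a(0)$ and $Q_{ab}(0)$, the target dipole and quadrupole. Fluctuations which survive the limit, such as nucleon positions, are generated first and then held fixed.

The matrix $Q_{ab}(0)-S_a^*(0)S_b(0)$ is the limit of the Gram matrix of the traceless parts of $D_a$. It is therefore positive semidefinite, and can be written
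\begin{equation}
Q_{ab}(0)-S_a^*(0)S_b(0)=\sum_\ell E^{\ell*}_aE^\ell_b .
\label{eq:links}
\end{equation}
We call $E^\ell$ a \emph{link}. It is an amplitude for a dipole to exchange colour with the target. As in the Good--Walker formalism \cite{GW}, a sum over all final target states is obtained by averaging the squared amplitude over $U(0)$. Events with an intact target, which we call diffractive, are obtained by averaging the amplitude before squaring.

\section{Finding the final state}
Let $S(\eta)$ solve the BK equation \cite{BK}, and let $G$ be the propagator of the linear operator $H=H_{S(\eta)}$:
\begin{equation}
\partial_\eta S=\mathcal{B}(S),\qquad
\partial_\eta G(\eta,\eta')=H\,G(\eta,\eta'),
\label{eq:G}
\end{equation}
with $G(\eta',\eta')=1$. The final gluons may be measured in any orthonormal basis $e^\kappa_\alpha$ of modes, and we put $V^\kappa=\sum_\alpha e_\alpha^{\kappa*}V^\alpha$. With plane waves, $\kappa$ is the transverse momentum and polarisation.

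A \emph{tree} $\T$ below the rapidity $\eta$, and its amplitude $\A_a(\T;\eta)$, are defined recursively. There are three cases.
\begin{itemize}
\item The empty tree has
\begin{equation}
\A(\emptyset;\eta)=S(\eta).
\label{eq:A0}
\end{equation}
\item A single link has
\begin{equation}
\A(\ell;\eta)=G(\eta,0)E^\ell .
\label{eq:A1}
\end{equation}
\item A gluon $\kappa$ at $\eta'<\eta$, with trees $\T_1$ on its left and $\T_2$ on its right, both below $\eta'$, has
\begin{equation}
\A(\T;\eta)=G(\eta,\eta')\,V^\kappa\big[\A(\T_1;\eta'),\A(\T_2;\eta')\big].
\label{eq:A2}
\end{equation}
\end{itemize}
All gluons in a tree are real. The virtual ones are summed in $S$ and $G$. Sums over trees will include the integrals over the gluon rapidities.

The projectile enters through coefficients $\psi_a$, the outgoing state being $\psi\cdot D=\psi_aD_a$. For a given dipole, $\psi$ is a Kronecker delta. If the quark and antiquark momenta are measured, $\psi$ is the incoming wavefunction times the two conjugated plane waves.

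Our first result is that, for $N_c\to\infty$, the exclusive weight for $n$ gluons is
\begin{equation}
\frac{dP(\kappa_1,\dots,\kappa_n)}{d\eta_1\cdots d\eta_n}=\sum_{\T}\big|\psi\cdot\A(\T;Y)\big|^2,
\label{eq:main}
\end{equation}
where this sum is over the trees with exactly these gluons. Precisely, divide $[0,Y]$ into finitely many bins in any way, and specify the number of gluons in every bin and mode. The weight of this outcome, summed over colours and target states, converges to the integral of eq.~(\ref{eq:main}). The diffractive weight converges to the part from trees without links. Moreover, the quadrupole $Q_{ab}(\eta)=\lim\tau(D_a^\dagger D_b)$ exists and satisfies
\begin{equation}
\sum_\T\A_a^*(\T;\eta)\,\A_b(\T;\eta)=Q_{ab}(\eta).
\label{eq:sumrule}
\end{equation}

\subsection{Derivation of the weights}
\emph{Counting gluons.} Let $u(\eta)$ be a matrix in the mode indices, constant in each bin and with operator norm at most one. Let $\hat u$ be the operator which acts with $u$ on every gluon in a state. For
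\begin{equation}
u_{\alpha\beta}=\sum_\kappa u_\kappa\,e^\kappa_\alpha e^{\kappa*}_\beta
\label{eq:udiag}
\end{equation}
the Taylor coefficients of $\langle\psi\cdot D|\hat u|\psi\cdot D\rangle$ in the variables $u_\kappa$ of the different bins are the weights we want.

For real $u$ we can use Mehler's formula \cite{Janson}. It states that $\langle f|\hat u|g\rangle$ is the average of $f(B)^*g(\bar B)$, where $\bar B$ is a second set of Brownian motions with $dB^{\alpha A}d\bar B^{\beta A'}=u_{\alpha\beta}\delta^{AA'}d\eta$. Thus $\langle D_a|\hat u|D_b\rangle$ is the average of
\begin{equation}
\hat Z_{ab}=\tau(D_a^\dagger\bar D_b),
\end{equation}
where $\bar D$ solves eq.~(\ref{eq:sde}) with $\bar B$. To sum over target states we take $\bar U(0)=U(0)$, so that $\hat Z(0)\to Q(0)$. For diffraction we take $\bar U(0)$ independent of $U(0)$. We may then average over a global rotation of $\bar U(0)$, and by Schur orthogonality in the adjoint representation the traceless parts contribute a term with mean square at most $1/(N_c^2-1)$. In this case $\hat Z_{ab}(0)\to S_a^*(0)S_b(0)$.

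\emph{The large $N_c$ limit.} Apply It\^o's rule to $\hat Z$. The product of the two noise terms in eq.~(\ref{eq:sde}) contains
\begin{equation}
\tau\big(D_d^\dagger\,dB^\alpha D_c^\dagger\bar D_e\,d\bar B^\beta\bar D_f\big)
=u_{\alpha\beta}\,\hat Z_{ce}\hat Z_{df}\,d\eta .
\end{equation}
The collection of traces $\hat\xi=(\tau(D),\tau(\bar D),\hat Z)$ therefore obeys a closed equation $d\hat\xi=\mathcal{F}(\hat\xi)d\eta+d\mathcal{M}$, where $\mathcal{F}$ is a polynomial independent of $N_c$. The martingale part $d\mathcal{M}$ is a fixed finite combination of terms $\tau(O\,dB^\alpha)$ and $\tau(O\,d\bar B^\alpha)$ with unitary $O$. Each has variance $d\eta/N_c^2$.

All components of $\hat\xi$ have modulus at most one. Modify $\mathcal{F}$ outside this region to make it globally Lipschitz, and let $\xi$ solve $\partial_\eta\xi=\mathcal{F}(\xi)$ with the limiting initial values. Gronwall's inequality gives, for $\eta\le Y$,
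\begin{equation}
\big\langle|\hat\xi-\xi|^2\big\rangle_\eta\le
\mathrm{const}\cdot\Big(\big\langle|\hat\xi-\xi|^2\big\rangle_0+N_c^{-2}\Big),
\end{equation}
with a constant independent of $N_c$. So $\hat\xi\to\xi$, and $\xi$ never leaves the region where $\mathcal{F}$ is unmodified. Both $\tau(D)$ and $\tau(\bar D)$ tend to the BK solution $S$. Writing the limit of $\hat Z$ as $Z_{ab}=S_a^*S_b+C_{ab}$, eq.~(\ref{eq:sde}) gives
\begin{eqnarray}
\partial_\eta C&=&H^*C+CH^T+J,\label{eq:C}\\
J_{ab}&=&\sum_{\alpha\beta}u_{\alpha\beta}\,V^{\alpha*}_{acd}V^\beta_{bef}\,Z_{ce}Z_{df}.\nonumber
\end{eqnarray}
This is the dipole limit of the generating functional of \cite{KL}, arranged so that the source term is a square. For $u=1$ and $\bar U(0)=U(0)$ we have $\bar D=D$. Then $Z=Q$, and eq.~(\ref{eq:C}) is the quadrupole equation \cite{JMK}.

\emph{Expansion in trees.} The integrated form of eq.~(\ref{eq:C}) is
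\begin{eqnarray}
Z(\eta)&=&S^*(\eta)S^T(\eta)+G^*(\eta,0)\,C(0)\,G^T(\eta,0)\nonumber\\
&&+\int_0^\eta d\eta'\,G^*(\eta,\eta')\,J(\eta')\,G^T(\eta,\eta').
\label{eq:int}
\end{eqnarray}
Insert eqs.~(\ref{eq:links}) and (\ref{eq:udiag}). The first two terms are then the squares of eqs.~(\ref{eq:A0}) and (\ref{eq:A1}). At order $n$ in $u$, the last term contains only lower orders of $Z$. If these are sums of squared tree amplitudes, it is the sum of the squares of eq.~(\ref{eq:A2}). By induction, the Taylor series of $Z$ is
\begin{equation}
Z_{ab}=\sum_\T\A_a^*(\T)\,\A_b(\T)\prod_{i\in\T}u_{\kappa_i}(\eta_i).
\label{eq:series}
\end{equation}
For diffraction $C(0)=0$, which removes the trees with links.

\emph{Convergence of the weights.} So far the limit is known for real $u$, while eq.~(\ref{eq:udiag}) is complex for plane waves. At finite $N_c$ the function $\langle D_a|\hat u|D_b\rangle$ is holomorphic and bounded by one on the connected domain of complex $u$ with norm below one. A holomorphic function on this domain is fixed by its values at real $u$. By Vitali's theorem the functions therefore converge on the whole domain to a holomorphic limit, and their Taylor coefficients converge to those of the limit. The solution of eq.~(\ref{eq:C}) is analytic in $u$ near zero and equals this limit for real $u$, so the coefficients are those in eq.~(\ref{eq:series}). This proves eq.~(\ref{eq:main}) and its diffractive version.

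Finally take $u=\lambda$ times the unit matrix. Since the limit is holomorphic, eq.~(\ref{eq:series}) converges to $Z$ for $0\le\lambda<1$. The solution of eq.~(\ref{eq:C}) exists on $[0,Y]$ also at $\lambda=1$, where it is $Q$, and it is therefore smooth in $\lambda$ there. All terms in the series are positive semidefinite, so monotone convergence as $\lambda\to1$ proves eq.~(\ref{eq:sumrule}). The same argument for $\partial_\lambda Z$ shows that the mean number of gluons is finite.

\subsection{Generating events}
The number of trees in eq.~(\ref{eq:main}) grows factorially with $n$, and the amplitudes have no definite sign. Our second result is that the distribution can nevertheless be sampled directly. The method combines three known ideas: backward evolution guided by an inclusive distribution \cite{Sjostrand}, quantum jumps \cite{DCM}, and the branch by branch sampling of a tree of amplitudes used for spin correlations \cite{CK} and tensor networks \cite{FV}.

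First $S(\eta)$ and $Q(\eta)$ are tabulated once, from eq.~(\ref{eq:G}) and from eq.~(\ref{eq:C}) with $u=1$. Put $\|\psi\|_\eta^2=\psi_a^*Q_{ab}(\eta)\psi_b$. For a given $\psi$ at rapidity $\eta$ define, for $\eta'\le\eta$,
\begin{eqnarray}
\psi(\eta')&=&G^T(\eta,\eta')\,\psi,\nonumber\\
X^\kappa_{bc}(\eta')&=&\psi_a(\eta')V^\kappa_{abc},\\
\Gamma_\kappa(\eta')&=&X^{\kappa*}_{cd}X^\kappa_{ef}\,Q_{ce}(\eta')Q_{df}(\eta').\nonumber
\end{eqnarray}
As $Q$ is positive semidefinite, $\Gamma_\kappa\ge0$. Eq.~(\ref{eq:int}) at $u=1$ now splits the norm into non-negative terms,
\begin{eqnarray}
\|\psi\|_\eta^2&=&|\psi\cdot S(\eta)|^2+\sum_\ell|\psi(0)\cdot E^\ell|^2\nonumber\\
&&+\int_0^\eta d\eta'\sum_\kappa\Gamma_\kappa(\eta').
\label{eq:split}
\end{eqnarray}
The following procedure takes $(\psi,\eta)$ and returns a tree together with its amplitude.
\begin{enumerate}
\item Choose a term in eq.~(\ref{eq:split}) with probability proportional to its size. If it is the first term or a link, return $\emptyset$ or $\ell$. Otherwise a real gluon $(\kappa,\eta')$ has been chosen. Set $X=X^\kappa(\eta')$.
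\item Factorise $Q_{ab}(\eta')=\sum_jg^{j*}_ag^j_b$ and put $\psi^j_b=X_{bc}\,g_c^j$. Choose $j$ with probability $\|\psi^j\|^2_{\eta'}/\Gamma_\kappa(\eta')$.
\item Generate the left tree $\T_1$ from $(\psi^j,\eta')$, and then forget $j$.
\item Put $\psi'_c=\A_b(\T_1;\eta')X_{bc}$, and generate the right tree $\T_2$ from $(\psi',\eta')$.
\item Join the two trees with eq.~(\ref{eq:A2}) and return the result.
\end{enumerate}
The integral in step 1 need not be evaluated. By eq.~(\ref{eq:C}), $\sum_\kappa\Gamma_\kappa$ is the derivative of $\psi^\dagger(\eta')C(\eta')\psi(\eta')$, which thus plays the role of a Sudakov form factor.

We claim that the procedure returns $\T$ with probability density
\begin{equation}
P(\T)=\big|\psi\cdot\A(\T;\eta)\big|^2\big/\|\psi\|_\eta^2 .
\label{eq:prob}
\end{equation}
For trees without gluons this is step 1. For a tree with $n$ gluons, assume the claim for all smaller trees and all $(\psi,\eta)$. The probabilities in step 2 add up to one by the definition of $\Gamma_\kappa$. With all amplitudes taken at $\eta'$, steps 2 and 3 give $\T_1$ with density
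\begin{equation}
\sum_j\frac{|\psi^j\cdot\A(\T_1)|^2}{\Gamma_\kappa}
=\sum_j\frac{|\psi'\cdot g^j|^2}{\Gamma_\kappa}
=\frac{\|\psi'\|^2_{\eta'}}{\Gamma_\kappa}.
\end{equation}
Including steps 1 and 4 we find
\begin{equation}
P(\T)=\frac{\Gamma_\kappa}{\|\psi\|^2_\eta}\cdot
\frac{\|\psi'\|^2_{\eta'}}{\Gamma_\kappa}\cdot
\frac{|\psi'\cdot\A(\T_2)|^2}{\|\psi'\|^2_{\eta'}} .
\end{equation}
Choices with a vanishing denominator have probability zero. Since $\psi'\cdot\A(\T_2)=\psi\cdot\A(\T;\eta)$ by eq.~(\ref{eq:A2}), this is eq.~(\ref{eq:prob}). By eq.~(\ref{eq:sumrule}) the probabilities of the finite trees add up to one, so the procedure terminates with probability one.

Every event thus has unit weight, and nothing is vetoed or reabsorbed. An event with $n$ gluons takes $2n+1$ calls. Each call solves at most two linear evolution equations for $M^2$ components. Since $V^\alpha$ has $O(M^2)$ non-zero entries, the algebra at a vertex takes at most $O(M^6)$ operations, independently of $n$. Subtracting the unscattered wave affects only the empty tree. To generate scattered events, $|\psi\cdot S|^2$ is therefore replaced by $|\psi\cdot(1-S)|^2$ in the first call.

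\subsection{High $p_T$ suppression}
A maximum in $p_T$ should have the weight $d^2p_T/p_T^4$, which in \cite{Flensburg,FGL1} is imposed by reweighting. To see how it arises here, take the lowest order in the target field. Then $S=1$, and a link has the form $\phi_{xy}=W_x-W_y$. Since $V^\alpha[1,1]=0$, a branch without a link contains no gluons. A tree with one link is therefore a single chain, the counterpart of the backbone in DIPSY. Eqs.~(\ref{eq:V}) and (\ref{eq:H}) preserve the form of $\phi$, and act as
\begin{eqnarray}
H\phi:&&W_x\to\sum_\alpha(K^\alpha_x)^2(W_z-W_x),\nonumber\\
V^\alpha[1,\phi]:&&W_x\to iK_x^\alpha(W_z-W_x),
\end{eqnarray}
while $V^\alpha[\phi,1]=-V^\alpha[1,\phi]$.

Consider momenta well between an infrared cutoff $\mu$ and the lattice cutoff, so that sums become integrals. On $W_x=e^{i\pmb{q}\cdot\pmb{x}}$ the first line gives the gluon trajectory $-(\ab/2)\ln(q^2/\mu^2)$. In the second line we use $\int d^2r\,e^{i\pmb{p}\cdot\pmb{r}}\pmb{r}/r^2=2\pi i\,\pmb{p}/p^2$. A gluon with momentum $\pmb{p}$ then changes $\pmb{q}$ into $\pmb{q}'=\pmb{q}-\pmb{p}$, with the amplitude $\sqrt{\ab/2\pi}\,(\pmb{p}/p^2+\pmb{q}'/q'^2)$. This is Lipatov's vertex. Squaring and adding the two sides gives $(\ab/\pi)\,q^2/(p^2q'^2)$.

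After integration over impact parameter, the target supplies $q_0$ with the weight $d^2q_0/q_0^4$ times its impact factor. The ratios $q^2/q'^2$ cancel along the chain. Apart from the two impact factors the weight is
\begin{equation}
\frac{d^2q_0}{q_0^2\,q_n^2}\prod_{i=1}^n\frac{\ab}{\pi}\frac{d^2p_i}{p_i^2}d\eta_i
\prod_{i=0}^n\Big(\frac{\mu^2}{q_i^2}\Big)^{\ab(\eta_{i+1}-\eta_i)},
\end{equation}
with $\eta_0=0$ and $\eta_{n+1}=Y$. This is the exclusive BFKL ladder \cite{ladder}. At a local maximum $p_i\approx p_{i+1}\approx q_i$, and the two vertices give $d^2q_i/q_i^4$. The suppression is thus the interference between emission before and after the collision in eq.~(\ref{eq:V}), and eq.~(\ref{eq:main}) extends it to all orders in the target field.

\subsection{FSR and hadronisation}
Read from left to right, a tree lists the gluons in the order of their colour matrices in eq.~(\ref{eq:sde}), from the quark to the antiquark. An empty tree between two neighbours is a string piece joining them, while a link connects both to the target remnant. This is the usual leading colour assignment needed for string fragmentation. The limit proved above concerns the weights summed over this assignment.

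Radiation after the collision is already included whenever it is enhanced by the rapidity interval. Collinear radiation is not. It would have to be added with a final state shower, and we do not treat the matching here.

\section{Results}
Known results for less exclusive observables follow by summing over trees, which gives independent checks. Consider the diagonal element $Z_{xy}\equiv Z_{xy,xy}$ at $u=1$. From eqs.~(\ref{eq:V}), (\ref{eq:H}) and (\ref{eq:links}), $\A_{xx}$ is one for the empty tree and zero for all others, so $Z_{xx,b}=S_b$. The source in eq.~(\ref{eq:C}) is then $\sum_\alpha$ of
\begin{equation}
w^2Z_{xz}Z_{zy}+(K_x^2+K_y^2)Z_{xy}-2\,\mathrm{Re}\,I,
\end{equation}
where
\begin{eqnarray}
I&=&wK_xS^*_{xz}Z_{zy,xy}-wK_yZ_{xz,xy}S^*_{zy}\nonumber\\
&&+K_xK_y|S_{xy}|^2.
\end{eqnarray}
By eq.~(\ref{eq:second}), the virtual terms contribute $2\,\mathrm{Re}\,I-2(w^2+K_xK_y)Z_{xy}$. The interference terms cancel, leaving
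\begin{equation}
\partial_\eta Z_{xy}=\sum_\alpha w^2(Z_{xz}Z_{zy}-Z_{xy}),
\label{eq:mueller}
\end{equation}
which is the equation for Mueller's generating functional. The generated events have the following properties.
\begin{itemize}
\item \emph{Multiple interactions.} Give each link a factor $v\in[0,1]$. The sum over trees still solves eq.~(\ref{eq:int}), and hence eq.~(\ref{eq:mueller}), now with $Z_a(0)=|S_a(0)|^2+v(1-|S_a(0)|^2)$. The number of links is therefore distributed as the number of dipoles in Mueller's cascade selected independently with probability $1-|S_a(0)|^2$. The eikonal rule used in \cite{Flensburg} thus counts the interacting projectile dipoles exactly in this limit.
\item \emph{Diffraction.} Take $v=0$ and allow no gluons below $\eta_g$. Then eq.~(\ref{eq:mueller}) starts from $|S_a(\eta_g)|^2$, which is the Kovchegov--Levin equation \cite{KLev}. The simplest diffractive vertex, $V^\alpha[S,S]=iw(S_{xz}S_{zy}-S_{xy})$, is the known $q\bar qg$ amplitude \cite{MS}. Eq.~(\ref{eq:A2}) extends it to any number of gluons, with all virtual corrections. Events with several rapidity gaps need no separate treatment.
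\item \emph{The inclusive gluon spectrum.} For $u=1+\delta u$, eq.~(\ref{eq:mueller}) linearised around $Z_a=1$ is the BFKL equation with a source. Using $Q_{xr,xs}Q_{ry,sy}=|S_{rs}|^2$, the coefficient of $\delta u_{\alpha\beta}$ in the source is
\begin{eqnarray}
&&\sum_{r,s\in\{x,y\}}\pm K_r^\alpha K_s^\beta\big(|S_{zz'}|^2-|S_{zs}|^2\nonumber\\
&&\qquad\qquad-|S_{rz'}|^2+|S_{rs}|^2\big).
\end{eqnarray}
Here $z'$ belongs to $\beta$, and the sign is positive for $r=s$. This is the Kovchegov--Tuchin formula \cite{KT}.
\item \emph{Frame independence.} A collision frame is a rapidity $\eta_c$ below which the gluons are assigned to the target. Cutting a tree there expresses its amplitude through the amplitudes at $\eta_c$ of the lower branches. Since $G(\eta,\eta')=G(\eta,\eta_c)G(\eta_c,\eta')$, the result is the same for every $\eta_c$, event by event. Summing over the gluons below $\eta_c$ means setting $u=1$ there, which replaces the target by $S(\eta_c)$ and $Q(\eta_c)$.
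\item \emph{Other projectiles.} A closed chain of valence gluons, like the triangle used for the proton in \cite{FGL1}, has the outgoing state $\mathrm{tr}(t^{A_1}D_{x_1x_2}t^{A_2}D_{x_2x_3}\cdots)$. By the Fierz identity its generating function is the average of $\prod_i\hat Z_{x_ix_{i+1}}$, which factorises in the limit. For given valence positions, one independent tree is therefore generated for each valence dipole.
\end{itemize}

\section{Conclusions and Outlook}
We have derived the exclusive final state of a dipole scattering on a saturated target at leading logarithm and large $N_c$, and given an algorithm which samples it exactly. In this limit the selection of real gluons, their transverse momenta and the suppression of $p_T$ maxima all follow from eqs.~(\ref{eq:V}) and (\ref{eq:H}). Diffractive and non-diffractive events differ only in whether the tree has a link. The only target input is the dipole and quadrupole at the starting rapidity.

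The algorithm has not been implemented. Its cost is linear in the multiplicity, but the quadrupole table has $M^4$ entries per rapidity, so fine lattices will need a compressed representation. The table is used only for the sampling, and the amplitude of a given tree needs just the BK solution and the links. The proofs hold for each finite lattice, and we have not studied the removal of the cutoffs.

For a comparison with data, energy conservation and the other large corrections beyond leading logarithm have to be included, as they are in DIPSY. Collisions between two dense systems also require pomeron loops, which are outside eq.~(\ref{eq:langevin}). Models of these effects can now be tested against eq.~(\ref{eq:main}), which they should reproduce when the corrections are switched off.

\end{document}
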